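\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\overline m}
\newcommand{\lip}{\mathrm{lip}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of uniform in time propagation of chaos\\ for the conditioned Curie--Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
At low temperature, the magnetization of the Curie--Weiss model with $n$ spins eventually leaves the well in which it started, whereas its mean-field limit never does. Journel and Le Bris proved that conditioning the magnetization to stay above a positive level restores propagation of chaos uniformly in time, at a rate $n^{-\alpha}$ for some $\alpha>0$. Their proof rests on a quantitative study of the quasi-stationary distribution.

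We prove their theorem in about one page, by applying Dynkin's formula once to the squared distance between the magnetization and its limit. The argument treats all times together and gives the optimal exponent $\alpha=1/2$. Their estimate on the convergence to the quasi-stationary distribution is not needed, and we recover it afterwards by an elementary coupling.
\end{abstract}

\section{Introduction}

\subsection{Metastability and conditioned propagation of chaos}

A large system of particles in mean-field interaction follows a deterministic evolution on bounded time intervals. This is known as propagation of chaos \cite{Szn91}. When the deterministic evolution has several stable equilibria, the approximation typically fails in the long run: the limit settles at one equilibrium, while the finite system keeps moving between them, at intervals that are exponentially long in the number of particles \cite{BdH15}.

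Journel and Le Bris \cite{JLB25} proposed to condition the system on not having left a metastable domain. They showed that, for the Curie--Weiss model, the conditioned system is close to its limit at all times. The apparent obstacle is that the probability of the conditioning event tends to zero as time grows, so that an error term cannot simply be divided by it. The purpose of this note is to show that the obstacle disappears if the error is subtracted \emph{before} conditioning. One then has to prove that a certain expectation is non-positive, and this property survives division by any positive number.

\subsection{The model and the main results}

Fix an inverse temperature $\beta>1$. Consider $n$ spins in $\{-1,1\}$, and let a spin of value $s$ flip at rate $e^{-\beta sx}$ when the average of the spins is $x$. This average, the \emph{magnetization} $m^n_t$, is a Markov chain on $E_n=\{-1+2i/n:0\leqslant i\leqslant n\}$ with generator
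\begin{equation}\label{eq:gen}
\A_nf(x)=\sum_{\pm}\lambda^n_\pm(x)\Big(f\big(x\pm\tfrac2n\big)-f(x)\Big),
\qquad
\lambda^n_\pm(x)=n\,\frac{1\mp x}{2}\,e^{\pm\beta x}.
\end{equation}
Its mean-field limit solves
\begin{equation}\label{eq:ode}
\frac{d}{dt}\om_t=b(\om_t),
\qquad
b(x)=\frac2n\big(\lambda^n_+(x)-\lambda^n_-(x)\big)=2\cosh(\beta x)\,\psi(x),
\end{equation}
where $\psi(x)=\tanh(\beta x)-x$. The function $\psi$ is strictly concave on $[0,\infty)$, with $\psi(0)=0$, $\psi'(0)>0$ and $\psi(1)<0$. It therefore has a unique positive zero $m_+\in(0,1)$, and it is positive on $(0,m_+)$ and negative on $(m_+,\infty)$.

We fix $0<\varepsilon<\eta<m_+$ and set
\[
\tau_n=\inf\{t\geqslant0:m^n_t\leqslant\varepsilon\},
\qquad
E_n^\varepsilon=E_n\cap(\varepsilon,1],
\qquad
\nu^n_t=\mathcal L(m^n_t\mid\tau_n>t).
\]
The main result is the following.

\begin{theorem}[Uniform in time propagation of chaos]\label{thm:poc}
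There exists $C>0$, depending only on $\beta$, $\varepsilon$ and $\eta$, such that for all $n\geqslant1$ and all initial conditions $m^n_0=\om_0\in E_n\cap[\eta,1]$,
\begin{equation}\label{eq:L2}
\sup_{t\geqslant0}\E\big(|m^n_t-\om_t|^2\,\big|\,\tau_n>t\big)\leqslant\frac{C^2}{n}.
\end{equation}
In particular, for every Lipschitz function $f:[0,1]\to\R$,
\begin{equation}\label{eq:lip}
\sup_{t\geqslant0}\big|\E\big(f(m^n_t)\,\big|\,\tau_n>t\big)-f(\om_t)\big|\leqslant\frac{C\|f\|_{\lip}}{\sqrt n}.
\end{equation}
\end{theorem}

The main theorem of Journel and Le Bris \cite[Theorem~2]{JLB25} is \eqref{eq:lip} with the right-hand side replaced by $C(\|f\|_\infty+\|f\|_{\lip})n^{-\alpha}$, for an unspecified $\alpha>0$. Theorem~\ref{thm:poc} contains it.

Our second statement is \cite[Theorem~1]{JLB25}. In that paper it is the principal step towards propagation of chaos. Here it plays no part in the proof of Theorem~\ref{thm:poc}, and we include it because it follows quickly from that proof. Recall that a quasi-stationary distribution (QSD) is an initial law on $E_n^\varepsilon$ for which $\nu^n_t$ does not depend on $t$.

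\begin{theorem}[Convergence to the QSD]\label{thm:qsd}
For each $n\geqslant1$ there is a unique QSD $\nu^n_\infty$. There exist $c,C>0$, depending only on $\beta$, $\varepsilon$ and $\eta$, such that for all $n\geqslant1$, all $m^n_0\in E_n\cap[\eta,1]$ and all $t\geqslant0$,
\[
d_{TV}(\nu^n_t,\nu^n_\infty)\leqslant Cne^{-ct}.
\]
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item The constant in Theorem~\ref{thm:poc} is explicit. One can take $C=\sqrt K/(\eta-\varepsilon)$, with $K$ given by \eqref{eq:v}. The assumption that $\varepsilon$ is irrational, made in \cite{JLB25}, is not needed.
\item The exponent $1/2$ in \eqref{eq:lip} cannot be improved. Take $m^n_0=1$. By Kurtz's central limit theorem \cite[Chap.~11, Theorem~2.3]{EK86}, $\sqrt n\,(m^n_1-\om_1)$ converges in law to a centered Gaussian variable, whose variance is positive because $(\lambda^n_++\lambda^n_-)/n$ is. The same holds conditionally on $\{\tau_n>1\}$, since this event has probability tending to one by Lemma~\ref{lem:survival}. For $f(x)=|x-\om_1|$, Fatou's lemma then gives $\liminf_n\sqrt n\,\E(f(m^n_1)\mid\tau_n>1)>0$, while $f(\om_1)=0$.
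\end{itemize}
\end{remark}

The closest earlier work is \cite{JLB25}, which contains, to our knowledge, the only previous proof of uniform propagation of chaos in this setting. For birth-and-death models of large populations, the convergence to the QSD and its concentration near the stable equilibrium are studied in \cite{CCM16,CCMM20}. Prodhomme \cite{Pro20} approximates density-dependent chains by Gaussian processes over very long times, with an application to the logistic process conditioned on survival. For interacting diffusions without conditioning, estimates valid up to exponentially large times are obtained in \cite{Mon25,CC26}.

The tools we use are classical. The generator computation in Lemma~\ref{lem:gen} is the usual one for mean-field limits, and it appears in the proof of \cite[Proposition~1.1]{JLB25}. Stopping a Lyapunov function at an exit time is a standard method of stochastic stability \cite{Kus67}, and Lyapunov inequalities for conditioned laws were developed by Champagnat and Villemonais \cite{CV21}. In Section~\ref{sec:qsd}, the exchange of two independent paths after they meet is the device behind the Karlin--McGregor formula \cite{KM59}, and the choice of a distance adapted to the drift follows the coupling method of Chen \cite{Che96}. Our contribution is the observation that the sign of the boundary term in \eqref{eq:stopped} is enough to control the conditioned process at all times.

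\subsection{Outline}

The proof in \cite{JLB25} estimates the principal eigenvalue and eigenfunction of the killed chain, obtains a Doeblin condition from a coupling of three processes and a diffusion limit, and applies Harris' theorem to a Doob transform. It then introduces an auxiliary process and joins three ranges of time. None of these steps is used below.

Instead, we compare $(m^n_t-\om_t)^2$ with the deterministic bound $v(t)=O(1/n)$ that Gr\"onwall's lemma would give if the chain could not leave $(\varepsilon,1]$. Up to an integrating factor, the difference $(m^n_t-\om_t)^2-v(t)$ is a supermartingale until time $\tau_n$, and it starts from zero. At time $\tau_n$ it is non-negative, because the chain is then at distance at least $\eta-\varepsilon$ from the limit. The killed trajectories thus contribute a non-negative amount to a non-positive expectation. The contribution of the surviving trajectories must be non-positive, and this is \eqref{eq:L2}.

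\paragraph{Organization of the paper.}
Section~\ref{sec:inter} contains two estimates, on the drift and on the generator. Theorem~\ref{thm:poc} is proved in Section~\ref{sec:poc}, and Theorem~\ref{thm:qsd} in Section~\ref{sec:qsd}.

\paragraph{Notations.}
\begin{itemize}
\item $\|f\|_{\lip}$ is the Lipschitz constant of $f$, and $d_{TV}(\mu,\nu)=\sup_{\|f\|_\infty\leqslant1}|\mu(f)-\nu(f)|$.
\item $q(x,y)=\int_0^1b'(y+s(x-y))\,ds$. This function is smooth, and $b(x)-b(y)=q(x,y)(x-y)$.
\item We use the positive constants
\[
\delta=\eta-\varepsilon,\qquad \gamma=\frac{2\psi(\varepsilon)}{m_+-\varepsilon},\qquad L=\max_{[0,1]}|b''|,
\]
and the functions $a(t)=-2\gamma+Le^{-\gamma t}$ and $A(t)=\int_0^ta(s)\,ds$.
\item From now on, $m^n_0=\om_0\in E_n\cap[\eta,1]$, and $V(t,x)=(x-\om_t)^2$.
\end{itemize}

\section{Two intermediate results}\label{sec:inter}

The drift $b$ need not be decreasing on $[\varepsilon,1]$. However, it contracts towards $m_+$, and hence towards $\om_t$ up to an error that is integrable in time.

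\begin{lemma}\label{lem:drift}
For all $x\in[\varepsilon,1]$ and $t\geqslant0$,
\[
q(x,m_+)\leqslant-\gamma,\qquad \om_t\in[\eta,1],\qquad 2q(x,\om_t)\leqslant a(t).
\]
\end{lemma}

\begin{proof}
Since $\psi$ is concave and $\psi(m_+)=0$, the slope $\psi(x)/(x-m_+)$ is non-increasing in $x$. For $x\geqslant\varepsilon$, $x\neq m_+$, it is therefore at most its value $-\gamma/2$ at $\varepsilon$. Multiplying by $2\cosh(\beta x)\geqslant2$ gives $q(x,m_+)\leqslant-\gamma$, and the case $x=m_+$ follows by continuity.

The interval $[\eta,1]$ is invariant under \eqref{eq:ode} because $b(\eta)>0>b(1)$. Moreover,
\[
\frac{d}{dt}(\om_t-m_+)=q(\om_t,m_+)(\om_t-m_+),
\]
so that $|\om_t-m_+|\leqslant e^{-\gamma t}$. As $|\partial_yq|\leqslant L/2$ on $[0,1]^2$, we obtain $2q(x,\om_t)\leqslant2q(x,m_+)+Le^{-\gamma t}\leqslant a(t)$.
\end{proof}

\begin{lemma}\label{lem:gen}
For all $x\in E_n^\varepsilon$ and $t\geqslant0$,
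\[
(\partial_t+\A_n)V(t,x)\leqslant a(t)V(t,x)+\frac{4e^\beta}{n}.
\]
\end{lemma}

\begin{proof}
Expanding the squares in \eqref{eq:gen} and using \eqref{eq:ode}, we find
\[
(\partial_t+\A_n)V(t,x)=2(x-\om_t)\big(b(x)-b(\om_t)\big)+\frac4{n^2}\big(\lambda^n_+(x)+\lambda^n_-(x)\big).
\]
The first term equals $2q(x,\om_t)V(t,x)$, which is at most $a(t)V(t,x)$ by Lemma~\ref{lem:drift}. For the second, $\lambda^n_+(x)+\lambda^n_-(x)\leqslant ne^\beta$.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

\begin{proof}[Proof of Theorem~\ref{thm:poc}]
Let $v$ solve $v'=av+4e^\beta/n$ with $v(0)=0$. Since $A(t)-A(s)\leqslant L/\gamma-2\gamma(t-s)$ for $0\leqslant s\leqslant t$,
\begin{equation}\label{eq:v}
v(t)=\frac{4e^\beta}{n}\int_0^te^{A(t)-A(s)}\,ds\leqslant\frac Kn,
\qquad\text{where } K=\frac{2e^{\beta+L/\gamma}}{\gamma}.
\end{equation}
Set
\[
F(t,x)=e^{-A(t)}\big(V(t,x)-v(t)\big).
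\]
Then $F(0,m^n_0)=0$, and Lemma~\ref{lem:gen} says exactly that $(\partial_t+\A_n)F\leqslant0$ on $[0,\infty)\times E_n^\varepsilon$. Dynkin's formula for the finite chain $m^n$, at the bounded stopping time $t\wedge\tau_n$, gives
\begin{equation}\label{eq:stopped}
\E\big(F(t,m^n_t)\one_{\tau_n>t}\big)+\E\big(F(\tau_n,m^n_{\tau_n})\one_{\tau_n\leqslant t}\big)\leqslant0.
\end{equation}
On $\{\tau_n\leqslant t\}$ we have $m^n_{\tau_n}\leqslant\varepsilon$ and $\om_{\tau_n}\geqslant\eta$, so that
\begin{equation}\label{eq:boundary}
V(\tau_n,m^n_{\tau_n})-v(\tau_n)\geqslant\delta^2-\frac Kn.
\end{equation}

Suppose that $n\geqslant K/\delta^2$. Then the second term of \eqref{eq:stopped} is non-negative, so the first is non-positive. Dividing it by $e^{-A(t)}\PP(\tau_n>t)>0$ yields
\[
\E\big(|m^n_t-\om_t|^2\,\big|\,\tau_n>t\big)\leqslant v(t)\leqslant\frac Kn.
\]
If $n<K/\delta^2$, the left-hand side is at most $1\leqslant K/(\delta^2n)$. Since $\delta<1$, \eqref{eq:L2} holds in both cases with $C=\sqrt K/\delta$. The Cauchy--Schwarz inequality then gives \eqref{eq:lip}.
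\end{proof}

\section{Proof of Theorem~\ref{thm:qsd}}\label{sec:qsd}

We use one external result, a consequence of the Perron--Frobenius theorem \cite{DS67}. A continuous-time Markov chain that is killed on leaving a finite set, on which it is irreducible, has a unique QSD, and from any initial state its conditioned law converges to the QSD exponentially fast in total variation. This applies to $m^n$ on $E_n^\varepsilon$ for each fixed $n$. It gives the existence and uniqueness of $\nu^n_\infty$, and it proves Theorem~\ref{thm:qsd} for any finite set of values of $n$. We may therefore assume that $n$ is larger than a threshold depending only on $\beta$, $\varepsilon$ and $\eta$.

\subsection{Survival and meeting times}

The boundary term that we discarded in \eqref{eq:stopped} controls the survival probability $p(t)=\PP(\tau_n>t)$.

\begin{lemma}\label{lem:survival}
Let $D=2Ke^{2\gamma}/\delta^2$. If $n\geqslant2K/\delta^2$, then for all $s,t\geqslant0$,
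\[
p(s+t)\geqslant e^{-D(t+1)/n}\,p(s).
\]
\end{lemma}

\begin{proof}
Let $t\geqslant1$. Multiply \eqref{eq:stopped} by $e^{A(t)}$, and use \eqref{eq:v}, \eqref{eq:boundary} and $V\geqslant0$, to get
\[
\frac{\delta^2}{2}\,\E\big(e^{A(t)-A(\tau_n)}\one_{\tau_n\leqslant t}\big)\leqslant\frac Kn\,p(t).
\]
Since $a\geqslant-2\gamma$, the expectation is at least $e^{-2\gamma}\PP(t-1<\tau_n\leqslant t)$. Hence $p(t-1)\leqslant(1+D/n)p(t)$ for every $t\geqslant1$. Iterating, we obtain for all $s,t\geqslant0$ that $p(s+t)\geqslant p(s+\lceil t\rceil)\geqslant(1+D/n)^{-\lceil t\rceil}p(s)$, which implies the claim.
\end{proof}

Now let $X$ and $Y$ be independent chains with generator $\A_n$, started from arbitrary laws on $E_n^\varepsilon$. Write
\[
T=\inf\{t\geqslant0:X_t=Y_t\},\qquad
\sigma=\inf\{t\geqslant0:X_t\wedge Y_t\leqslant\varepsilon\},\qquad
S=T\wedge\sigma.
\]

\begin{lemma}\label{lem:meeting}
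Let $\ell=\max_{[0,1]}|b'|$. For $n$ large enough, independently of the initial laws, and for all $t\geqslant0$,
\[
\PP(S>t)\leqslant\frac{\ell n}{2\gamma}\,e^{-\gamma t/2}.
\]
\end{lemma}

\begin{proof}
The function $q(\cdot,m_+)$ is smooth and negative on $(0,\infty)$, by the sign of $\psi$ and, at $m_+$, by Lemma~\ref{lem:drift}. Let $\phi$ be a primitive of $-1/q(\cdot,m_+)$ on $(0,\infty)$. Then $\phi$ is smooth and increasing, and on $[\varepsilon,1]$,
\[
\frac1\ell\leqslant\phi'\leqslant\frac1\gamma,\qquad b(x)\phi'(x)=m_+-x.
\]
For $n\geqslant4/\varepsilon$ and $x\in[\varepsilon,1]$, Taylor's formula gives
\[
\A_n\phi(x)=m_+-x+\frac2n\sum_\pm(1\mp x)e^{\pm\beta x}\int_0^1(1-s)\,\phi''\big(x\pm\tfrac{2s}n\big)\,ds.
\]
The derivative in $x$ of the last term is $O(1/n)$, uniformly on $[\varepsilon,1]$. Thus $G=\A_n\phi+\frac\gamma2\phi$ satisfies $G'\leqslant-\frac12+O(1/n)$, and $G$ is decreasing on $[\varepsilon,1]$ for $n$ large enough.

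By conditioning and symmetry, we may assume that $X_0<Y_0$ are deterministic, since $S=0$ when $X_0=Y_0$. The two chains jump to nearest neighbors and almost surely never jump together, so $\varepsilon/2\leqslant X_t\leqslant Y_t$ for $t\leqslant S$. On this time interval, the process
\[
Z_t=e^{\gamma t/2}\big(\phi(Y_t)-\phi(X_t)\big)
\]
is non-negative, and for $t<S$ its drift is $e^{\gamma t/2}(G(Y_t)-G(X_t))\leqslant0$. On $\{S>t\}$ we also have $Y_t-X_t\geqslant2/n$. Dynkin's formula yields
\[
\frac1\gamma\geqslant Z_0\geqslant\E(Z_{t\wedge S})\geqslant e^{\gamma t/2}\,\frac{2}{\ell n}\,\PP(S>t).\qedhere
\]
\end{proof}

\subsection{Convergence of the conditioned law}

\begin{proof}[Proof of Theorem~\ref{thm:qsd}]
Fix $s,t\geqslant0$ and take $X_0=m^n_0$ and $Y_0\sim\nu^n_s$. By the Markov property, $Y$ stays in $E_n^\varepsilon$ up to time $t$ with probability $p(s+t)/p(s)$, and on this event the conditional law of $Y_t$ is $\nu^n_{s+t}$. By independence, for any $f$ with $\|f\|_\infty\leqslant1$,
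\[
p(t)\,\frac{p(s+t)}{p(s)}\,\big(\nu^n_t(f)-\nu^n_{s+t}(f)\big)=\E\Big(\big(f(X_t)-f(Y_t)\big)\one_{\sigma>t}\Big).
\]
Exchange the paths of $X$ and $Y$ after time $T$. By the strong Markov property, this preserves the law of the pair. It leaves $T$ and $\sigma$ unchanged, and on $\{T\leqslant t\}$ it reverses the sign of $f(X_t)-f(Y_t)$. The event $\{T\leqslant t\}$ therefore contributes nothing to the expectation, whose absolute value is thus at most $2\PP(S>t)$.

Lemmas~\ref{lem:survival} and~\ref{lem:meeting} now give, for $n$ large enough and in particular $n\geqslant8D/\gamma$,
\[
d_{TV}(\nu^n_t,\nu^n_{s+t})\leqslant\frac{\ell n}{\gamma}\,e^{-\gamma t/2}\,e^{2D(t+1)/n}\leqslant\frac{\ell e^{\gamma/4}}{\gamma}\,n\,e^{-\gamma t/4}.
\]
Letting $s\to\infty$ completes the proof.
\end{proof}

\end{document}
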